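# Asymptotic equivalence for the angular power spectrum on a masked sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an isotropic Gaussian field is observed on a fraction $f$ of the sphere, the data are often treated as independent chi-squared variables with $f(2\ell+1)$ degrees of freedom, one for each multipole $\ell$. We determine when this approximation is valid in the sense of Le Cam. The log-spectrum is assumed to have Hölder regularity $\beta$ as a function of $\log\ell$, and the boundary of the observed region is described by an exponent $s\in(0,1]$. We prove that when $\beta>(1+s)/(2s)$, and the lowest multipoles are known or determined by the higher ones, the two experiments are asymptotically equivalent. When $\beta\le(1+s)/(2s)$, no choice of the degrees of freedom gives equivalence. For piecewise smooth boundaries the threshold is $\beta=1$.

## 1 Introduction

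Let $Y$ be a centered isotropic Gaussian field on the unit sphere $\mathbb S\subset\mathbb R^3$, with expansion
$$Y=\sum_{\ell\ge0}S_\ell^{1/2}\sum_{j=1}^{n_\ell}\xi_{\ell j}\,\phi_{\ell j},\qquad n_\ell=2\ell+1. \tag{1.1}$$
The $\phi_{\ell j}$ are real orthonormal spherical harmonics, the $\xi_{\ell j}$ are independent standard normal variables, and $(S_\ell)$ is the angular power spectrum. The spectrum may include instrumental noise, so (1.1) is understood as a random distribution. If the whole sphere is observed, the sums of squared coefficients of each degree are sufficient. They are independent, with laws $S_\ell\chi^2_{n_\ell}$.

In cosmology and geophysics the field is seen only on a region $\Omega$, which covers a fraction $f$ of the sphere; see Dahlen and Simons (2008) or Marinucci and Peccati (2011). The multipoles are then coupled, and the likelihood does not factorize. A standard remedy is the $f_{\rm sky}$ approximation, which keeps the multipoles independent and replaces $n_\ell$ by $fn_\ell$, or by another effective number of modes (Scott et al. (1994), Knox (1995), Hivon et al. (2002)). Approximate likelihoods for masked data have been assessed mainly through moment calculations and simulations, as in Wandelt et al. (2001) and Hamimeche and Lewis (2008).

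The rigorous literature treats particular inference problems. Baldi et al. (2009), Faÿ and Guilloux (2008) and Durastanti et al. (2013) study statistics based on needlets, which tolerate missing regions. The recent preprint arXiv:2612.37746 obtains minimax rates for a single coefficient $S_\ell$ from partial observations. To our knowledge it has remained open whether the $f_{\rm sky}$ model describes the masked experiment as a whole, and how much smoothness this requires. We answer both questions.

For a stationary Gaussian time series, the corresponding reduction to independent observations was proved by Golubev et al. (2010). Butucea et al. (2024) extended it to locally stationary series, by means of a general theorem for covariance matrices close to a linear space of dimension $K$. That theorem assumes bounded condition numbers and $K^{10}\log n=o(n)$, where $n$ is the number of observations. Here the spectrum may follow any power law, and near the threshold $K$ can be almost $\sqrt n$.

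### 1.1 Asymptotic framework

The parameter is the log-spectrum $g=(\log S_\ell)_{\ell\ge0}$, which ranges over a set $\Theta$. The region $\Omega$ is open and fixed, with $f=|\Omega|/4\pi\in(0,1)$. We compare three experiments.

- In $\mathcal E_\Omega$ we observe $Y(\varphi)=\int Y\varphi$ for all $\varphi\in C_c^\infty(\Omega)$.
- In $\mathcal F_\nu$ we observe independent variables with laws $S_\ell\chi^2_{\nu_\ell}$, for given real numbers $\nu_\ell>0$. We write $\mathcal F_f$ when $\nu_\ell=fn_\ell$.
- In $\mathcal G_f$ we observe $Z_\ell=g_\ell+\sqrt{2/(fn_\ell)}\,\xi_\ell$, with independent standard normal $\xi_\ell$.

The Le Cam distance $\Delta$ between two experiments is the infimum of those $\epsilon$ for which each can be transformed into the other by a Markov kernel, with total variation error at most $\epsilon$ for every $g\in\Theta$. Total variation takes values in $[0,1]$. For losses in $[0,1]$, the Bayes risks and the minimax risks of the two experiments differ by at most $\Delta$.

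We say that $\Theta$ has resolution $L$ if its elements all coincide for $\ell\ge L$. This is the case when the multipoles beyond $L$ contain only noise of a known level.

### 1.2 Summary of the results

Suppose that the $t$-neighborhood of $\partial\Omega$ has area $O(t^s)$, and let
$$\beta_s=\frac{1+s}{2s}.$$
Theorem 2.1 shows that for regularity $\beta>\beta_s$ the three experiments are asymptotically equivalent. The result is global: the amplitude, the spectral index and the shape of the spectrum may all be unknown. The mask then enters every decision problem with bounded loss only through its area.

Theorem 2.2 shows that the threshold is exact. At $\beta=\beta_s$ the distance between $\mathcal E_\Omega$ and $\mathcal F_\nu$ stays bounded away from zero, and for $\beta<\beta_s$ it tends to one. Both statements are uniform in $\nu$, so the approximation cannot be repaired by adjusting the effective number of modes.

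### 1.3 Overview of the paper

Section 2 contains the assumptions and the two theorems. In section 3 we write the masked experiment in local coordinates and state the lemmas that we need. The theorems are proved in sections 4 and 5, and section 6 concludes. Three of the lemmas are proved in the appendices.

### 1.4 Notation

For operators, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert–Schmidt norm and inner product, and $\|\cdot\|_{op}$ is the operator norm. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_2$ for $L^2$-norms of functions. The projection on the harmonics of degree $\ell$ is $\Pi_\ell$. A sequence $a$ is identified with the operator $\sum_\ell a_\ell\Pi_\ell$, so that
$$\|a\|^2=\sum_\ell n_\ell a_\ell^2 .$$
Functions on $\mathbb S$ act by multiplication, and $P$ is multiplication by $1_\Omega$. For an operator $B$ we put $K_B(\ell,k)=\|\Pi_kB\Pi_\ell\|^2$.

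If the eigenvalues of $\Sigma$ and $\Sigma'$ lie in a fixed compact subset of $(0,\infty)$, Pinsker's inequality gives the dimension-free bound
$$d_{TV}\big(N(\mu,\Sigma),N(\mu',\Sigma')\big)\lesssim|\mu-\mu'|+\|\Sigma-\Sigma'\|. \tag{1.2}$$
The constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, may change from line to line. They may depend on $\Omega$, $s$, $\beta$, the radius $M$ below and fixed auxiliary exponents. They never depend on $\Theta$, on $L$ or on the cutoff $m$ below.

## 2 Main results

### 2.1 Assumptions on the mask and the spectrum

For $s\in(0,1]$ we consider two conditions. Let $v(t)$ be the probability that $x\in\Omega$ and $y\notin\Omega$, where $(x,y)$ is a uniformly distributed pair of points at geodesic distance $t$.

- **Condition $A_s$:** the set of points within distance $t$ of $\partial\Omega$ has area at most $Ct^s$, for all $t>0$.
- **Condition $B_s$:** $v(t)\ge ct^s$ for all $t$ in some interval $(0,t_0]$.

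Condition $A_s$ implies that $v(t)\lesssim t^s$. Condition $B_s$ says that this exponent is attained, and is used only for the negative result.

For $\beta>0$ let $r=\lceil\beta\rceil-1$. The class $\mathcal H(\beta,M)$ consists of the sequences $g_\ell=G(\log(\ell+1))$, where $G\in C^r[0,\infty)$ satisfies
$$|G^{(j)}|\le M\quad(1\le j\le r),\qquad |G^{(r)}(x)-G^{(r)}(y)|\le M|x-y|^{\beta-r}\quad(|x-y|\le1).$$
No bound is imposed on $G$ itself. Power laws correspond to affine $G$.

The $f_{\rm sky}$ approximation concerns high frequencies, and in practice the first multipoles are handled separately. We measure the freedom left in those multipoles by
$$\omega_m(\Theta)=m\,\sup\Big\{\max_{\ell\le m}|g_\ell-g'_\ell|:\ g,g'\in\Theta,\ \ |g_\ell-g'_\ell|\le\ell^{-1/2}\text{ for all }\ell\ge m\Big\}.$$
This quantity is zero when the spectrum is known up to degree $m$. It is small when the higher multipoles determine the lower ones.

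### 2.2 Examples of masks and spectra

Condition $A_1$ holds when $\partial\Omega$ is a finite union of rectifiable curves. Moreover, **$A_1$ implies $B_1$.** Indeed, by placing three points on a random great circle we see that $v$ is subadditive. Its average over independent uniform pairs is $f(1-f)$, so $v(t_1)>0$ for some $t_1$. Hence $v(t_1)\le(t_1/t)v(t)+Ct$, which gives $B_1$.

Exponents $s<1$ describe boundaries of Minkowski dimension $2-s$. For an explicit example, let $y_j=j^{-s/(1-s)}$ and let $\Omega$ be the union of the zones $\{y_{2j+1}<x_3<y_{2j}\}$, $j\ge1$. There are of order $t^{s-1}$ boundary circles whose two adjacent zones are wider than $2t$, and each contributes an amount of order $t$ to $v(t)$. The other circles lie in a band of width $O(t^s)$. Thus $A_s$ and $B_s$ both hold.

A semi-parametric model for a signal in white noise is
$$S_\ell=1+u^{-\alpha}e^{q(u)}w(u),\qquad u=(\ell+1)/L. \tag{2.1}$$
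The index $\alpha$ ranges over a compact subset of $(0,\infty)$, and $q$ over a Hölder ball of order $\beta>1$ on $[0,1]$. The beam $w\ge0$ is known and smooth on $[0,\infty)$, vanishes on $[1,\infty)$, and has $w(0)>0$.

For small $u$ we have $g_\ell=-\alpha\log u+\log(u^\alpha+e^{q(u)}w(u))$. Hence the model lies in $\mathcal H(\beta,M)$, with $M$ independent of $L$, and
$$g_\ell=-\alpha\log u+q(0)+\log w(0)+O(u^c).$$
If two such spectra are within $\ell^{-1/2}$ at $\ell=\lceil\sqrt L\rceil$ and at $\ell=2\lceil\sqrt L\rceil$, their values of $\alpha$ and of $q(0)$ differ by $O(L^{-c})$. Therefore
$$\omega_m\lesssim mL^{-c}\qquad(m\le\sqrt L). \tag{2.2}$$

### 2.3 Equivalence and non-equivalence

Our first result, proved in section 4, is a bound that does not depend on the resolution.

**Theorem 2.1.** *Assume $A_s$ and let $\beta>\beta_s$. There are $C,c>0$, depending only on $\Omega,s,\beta$ and $M$, such that for every $\Theta\subset\mathcal H(\beta,M)$ of finite resolution and every power of two $m$,*
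$$\Delta(\mathcal E_\Omega,\mathcal G_f)+\Delta(\mathcal F_f,\mathcal G_f)\le C\big(m^{-c}+\omega_m(\Theta)\big).$$

Taking $m$ of the order of a small power of $L$ in (2.2) gives the following consequence.

**Corollary 2.1.** *Assume $A_s$ and let $\beta>\beta_s$. In the model (2.1), the distances between $\mathcal E_\Omega$, $\mathcal F_f$ and $\mathcal G_f$ are $O(L^{-c})$.*

Tests, confidence sets and estimators for the sequence model can therefore be carried over to the masked field, and so can lower bounds. The transfer uses the randomizations constructed in the proof. The theorem does not assert that the raw spectrum of the masked map has independent chi-squared entries.

For our second result, proved in section 5, let
$$\Theta_L=\{g\in\mathcal H(\beta,M):\ g_\ell=0\text{ unless }L/2<\ell<L\}.$$

**Theorem 2.2.** *Assume $A_s$ and $B_s$, and let the parameter set be $\Theta_L$, with any $M>0$. If $0<\beta<\beta_s$, then*
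$$\lim_{L\to\infty}\ \inf_\nu\Delta(\mathcal E_\Omega,\mathcal F_\nu)=1 .$$
*If $\beta=\beta_s$, the lower limit of this infimum is positive.*

Since $\omega_m(\Theta_L)=0$ for $m\le L/2$, the two theorems are complementary.

**Corollary 2.2.** *Under $A_s$ and $B_s$, the experiments $\mathcal E_\Omega$ and $\mathcal F_f$ are asymptotically equivalent over $\Theta_L$ if and only if $\beta>(1+s)/(2s)$. For a mask bounded by finitely many rectifiable curves, the condition is $\beta>1$.*

Informally, the threshold arises as follows. Near degree $L$, a feature of width $h$ has height $(h/L)^\beta$, and is just detectable when $Lh(h/L)^{2\beta}\asymp1$. Information about it comes from pairs of points at distance about $1/h$, and the boundary separates a fraction $h^{-s}$ of these pairs. With $L/h$ features, this loss is visible when $h^{-s}\sqrt{L/h}\gtrsim1$. Eliminating $h$ gives $\beta\le\beta_s$.

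## 3 Decomposing the masked experiment

In sections 3 and 4 we assume $A_s$ and $\beta>\beta_s$; in particular $\beta>1$. We may take $m$ large and $\omega:=\omega_m(\Theta)\le1$, since otherwise Theorem 2.1 is trivial. By increasing $L$ we may also assume that $L\ge m$ is a power of two.

### 3.1 Preliminaries

Fix $g^o\in\Theta$, and let $R$ be the orthogonal projection of $L^2(\mathbb S)$ on the closure $V$ of $e^{g^o/2}C_c^\infty(\Omega)$. Index the observation $Y(\varphi)$ by $e^{g^o/2}\varphi\in V$. The masked experiment then becomes the Gaussian experiment on $V$ with laws
$$N\big(0,\ I+R(e^b-1)R\big),\qquad b=g-g^o. \tag{3.1}$$
All perturbations of $I$ that we use are supported on the span of the $R\phi_{\ell j}$ with $\ell<4L$. The remaining coordinates are independent noise, so we may work in finite dimension.

Let $\mathcal F^-$ and $\mathcal F^+$ be obtained from $\mathcal F_f$ by rounding $fn_\ell$ down and up, zero degrees of freedom meaning no observation. By sufficiency they also have the form (3.1), where now $R$ projects on the corresponding number of harmonics of each degree. Multiplication by independent Beta variables shows that
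$$\mathcal F_{\nu'}\text{ is a randomization of }\mathcal F_\nu\quad\text{whenever }\nu'\le\nu. \tag{3.2}$$

We approximate $b$ by piecewise polynomials. For $\gamma\in(0,1)$, the $\gamma$-mesh divides each interval $[2^k,2^{k+1}]\subset[m/4,4L]$ into cells of length $2^{\lfloor\gamma k\rfloor}$. Let $\mathcal V_\gamma$ be the space of sequences that vanish outside $(m/4,4L)$ and agree on each closed cell with a polynomial of degree at most $r+1$. Then $\mathcal V_\sigma\subset\mathcal V_\gamma$ for $\gamma\le\sigma$. Norms on polynomials of bounded degree are equivalent. Hence, for $a\in\mathcal V_\gamma$ and a cell $I$ containing $\ell$ and $\ell+1$,
$$\max_I|a|^2\lesssim\ell^{-1-\gamma}\sum_{k\in I}n_ka_k^2,\qquad |a_{\ell+1}-a_\ell|\lesssim\ell^{-\gamma}\max_I|a|. \tag{3.3}$$

A real or vector-valued sequence is said to be of *type $(p,\gamma)$* if it vanishes outside $(m/4,4L)$ and
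$$|a_\ell|\lesssim\ell^{-p},\qquad|a_{\ell+1}-a_\ell|\lesssim\ell^{-p-\gamma}.$$

For an interior node $t$ of the mesh, let $\Lambda_t$ be the piecewise linear hat function at $t$. Let $p_t(a)$ be the least squares polynomial of degree at most $r$, fitted to $a$ on the two cells adjacent to $t$. Define
$$J_\gamma a=\sum_t\Lambda_t\,p_t(a)\in\mathcal V_\gamma .$$
By the same norm equivalence, $\|J_\gamma\|_{op}\lesssim1$, and $J_\gamma a$ is of type $(p,\gamma)$ whenever $|a_\ell|\lesssim\ell^{-p}$. Except on the two end cells, $J_\gamma$ reproduces polynomials of degree $r$.

### 3.2 The coupling between multipoles

The first lemma contains the geometric input. It holds uniformly in $g^o$, although the spectrum need not be bounded above or below. Its proof is in Appendix A.

**Lemma 3.1.** *For each $\epsilon\in(0,1)$ and all $1\le\lambda\le\ell$,*
$$|\operatorname{tr}(\Pi_\ell R)-fn_\ell|\lesssim\ell^{1+\epsilon-s},\qquad\sum_kK_R(\ell,k)\min\Big(1,\frac{|\ell-k|}\lambda\Big)\lesssim\ell^{1+\epsilon}\lambda^{-s}. \tag{3.4}$$

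The projections associated with $\mathcal F^\pm$ also satisfy (3.4), because for them $K_R$ is diagonal. From now on $R$ is any of the three projections. Define a symmetric operator $E$ on $\mathcal V_\gamma$ by
$$\langle Ea,a'\rangle=f\langle a,a'\rangle-\langle RaR,Ra'R\rangle .$$
Up to a factor $1/2$, it is the error of the $f_{\rm sky}$ approximation to the Fisher information.

**Lemma 3.2.** *(i) We have $\|E\|_{op}\lesssim m^{-c}$.*

*(ii) Let $a^1,\dots,a^n\in\mathcal V_\gamma$. Suppose that the vector-valued sequence $a=(a^1,\dots,a^n)$ is of type $(p,\sigma)$, where $0<\sigma<1$ and $p+s\sigma>1$. Then $\sum_i\|Ea^i\|^2\lesssim m^{-c}$, uniformly in $n$.*

*Proof.* Write $K=K_R$. This array is symmetric, its row sums are $\operatorname{tr}(\Pi_\ell R)$, and $\langle RaR,Ra'R\rangle=\sum_{\ell,k} K(\ell,k)a_ka'_\ell$. Hence $Ea$ is the orthogonal projection on $\mathcal V_\gamma$ of the sequence $\tilde Ea$ given by
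$$n_\ell(\tilde Ea)_\ell=\big(fn_\ell-\operatorname{tr}(\Pi_\ell R)\big)a_\ell+\sum_kK(\ell,k)(a_\ell-a_k). \tag{3.5}$$
In particular,
$$\langle Ea,a\rangle=\sum_\ell\big(fn_\ell-\operatorname{tr}(\Pi_\ell R)\big)a_\ell^2+\frac12\sum_{\ell,k}K(\ell,k)(a_\ell-a_k)^2 .$$
By symmetry it suffices to bound the last sum over pairs with $|a_k|\le|a_\ell|$ and $\ell>m/4$. Put $a_\ell^*=\max\{|a_k|:|k-\ell|\le4\ell^\gamma\}$. For these pairs (3.3) gives
$$|a_\ell-a_k|\lesssim a^*_\ell\min(1,|\ell-k|/\ell^\gamma).$$
Using (3.4) with $\lambda=\ell^\gamma$, and then (3.3) again, we obtain
$$|\langle Ea,a\rangle|\lesssim\sum_{\ell>m/4}\ell^{1+\epsilon-s\gamma}(a^*_\ell)^2\lesssim m^{\epsilon-s\gamma}\|a\|^2$$
for $\epsilon<s\gamma$. This proves (i).

For (ii), note that $|a_\ell-a_k|\lesssim\ell^{-p}\min(1,|\ell-k|/\ell^\sigma)$ when $k\ge\ell/2$. When $k<\ell/2$ the same bound holds after adding $|a_k|$. So by (3.4) and (3.5), for $\ell>m/4$,
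$$|(\tilde Ea)_\ell|\lesssim\ell^{\epsilon-p-s\sigma}+\ell^{-1}\sum_{k<\ell/2}K(\ell,k)|a_k| .$$
Take $\epsilon<s$. For the second term we use Cauchy–Schwarz, and then (3.4) once in row $\ell$ with $\lambda=\ell$ and once in row $k$ with $\lambda=k$:
$$\sum_\ell\ell^{-1}\Big(\sum_{k<\ell/2}K(\ell,k)|a_k|\Big)^2\lesssim\sum_\ell\ell^{\epsilon-s}\sum_{k<\ell/2}K(\ell,k)|a_k|^2\lesssim\sum_{k>m/4}k^{1+2\epsilon-2s-2p}.$$
Only degrees $\ell>m/4$ affect the projection on $\mathcal V_\gamma$. Therefore
$$\sum_i\|Ea^i\|^2\lesssim\sum_{\ell>m/4}\ell^{1+2\epsilon-2p-2s\sigma},$$
which is $O(m^{-c})$ if also $\epsilon<p+s\sigma-1$. ∎

### 3.3 A Gaussian shift approximation and a pilot estimator

The next lemma turns a covariance experiment into a shift experiment. Its proof, in Appendix B, combines the exponential family reduction of Butucea et al. (2024) with the entropy method of Nourdin et al. (2014) and Ledoux et al. (2015).

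**Lemma 3.3.** *Let $A_1,\dots,A_n$ be orthonormal symmetric matrices, let $\eta_j\in(0,1/e]$, and put $w_j=\log(1/\eta_j)$ and $B_x=\sum_jx_jA_j$. Suppose that for some $\delta\le1/4$ and all $x\in\mathcal X\subset\mathbb R^n$,*
$$\|B_x^2\|\le\delta,\qquad\Big\|\sum_jw_jA_j^2\Big\|\le\delta,\qquad\sum_j\eta_j^2x_j^2\le\delta^2 .$$
*Then the experiments $\{N(0,I+B_x)\}_{x\in\mathcal X}$ and $\{N(x/\sqrt2,I_n)\}_{x\in\mathcal X}$ are at distance at most $C\delta$, for a universal $C$.*

To choose the center $g^o$ from the data we use the following estimator, constructed in Appendix C.

**Lemma 3.4.** *Let $\tau\in(1/2,1)$ and $\beta'=\min(\beta,2)$. In each of $\mathcal E_\Omega$, $\mathcal F^\pm$ and $\mathcal G_f$, and for each large integer $t$, there is a statistic $\hat g_t$ with the following property. For every $g\in\mathcal H(\beta,M)$ there is a number $\mu_t=\mu_t(g)$ such that*
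$$|\mu_t-g_t|\lesssim t^{-\beta'(1-\tau)},\qquad\mathbb E_g\min\big(1,(\hat g_t-\mu_t)^2\big)\lesssim t^{-1-\tau}.$$

## 4 Proof of Theorem 2.1

Let $\mathcal E$ be any of $\mathcal E_\Omega$, $\mathcal F^-$ and $\mathcal F^+$. By (3.2), $\mathcal F_f$ lies between $\mathcal F^-$ and $\mathcal F^+$. It is therefore enough to show that $\Delta(\mathcal E,\mathcal G_f)\lesssim m^{-c}+\omega$.

At $\sigma=1/(1+2s)$, the inequality $\beta(1-\sigma)+s\sigma>1$ is equivalent to $\beta>\beta_s$. We can thus fix $\sigma<1$ such that
$$\frac{1+\sigma}2+s\sigma>1,\qquad\beta(1-\sigma)+s\sigma>1. \tag{4.1}$$
Since $\beta>1$, we can also fix $\gamma\in(0,\sigma)$, $\tau\in(1/2,1)$ and $\kappa>0$ with
$$\beta(1-\gamma)>1,\qquad\beta'(1-\tau)>\tfrac12+3\kappa,\qquad2\tau>1+6\kappa. \tag{4.2}$$
We first compare the experiments on the neighborhood
$$\mathcal N(g^o)=\{g\in\Theta:\ |g_\ell-g^o_\ell|\le\ell^{-1/2-\kappa}\text{ for all }\ell\ge m\}.$$

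**Step 1: linearization.** Let $g\in\mathcal N(g^o)$ and $b=g-g^o$. By the definition of $\omega$, we have $|b_\ell|\le\omega/m$ for $\ell\le m$. Choose a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put
$$\tilde b_\ell=\zeta(\ell/m)b_\ell,\qquad a=J_\gamma\tilde b .$$
Then $\|b-\tilde b\|\le2\omega$, and $|\tilde b_\ell|+|a_\ell|\lesssim\ell^{-1/2-\kappa}$.

On three consecutive cells of the $\gamma$-mesh near $\ell$, the sequence $\tilde b$ differs from a Taylor polynomial of degree $r$ by $O(\ell^{-\beta(1-\gamma)})$. The increments of this difference are $O(\ell^{-\beta(1-\gamma)-\gamma})$. Also, $\tilde b$ vanishes near both ends of the mesh. The same reasoning applies to the $\sigma$-mesh, so
$$\tilde b-a\text{ is of type }(\beta(1-\gamma),\gamma),\qquad\tilde b-J_\sigma\tilde b\text{ is of type }(\beta(1-\sigma),\sigma). \tag{4.3}$$
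By (4.2) this gives $\|\tilde b-a\|\lesssim m^{-c}$. Since $\|b^2\|\lesssim\omega+m^{-2\kappa}$, we conclude that
$$\|b-a\|+\|e^b-1-a\|\lesssim m^{-c}+\omega. \tag{4.4}$$
By (1.2), we may replace the law (3.1) by $N(0,I+RaR)$ at a cost of this order.

**Step 2: passage to a shift experiment.** By Lemma 3.2(i), $\|Ra'R\|\asymp\|a'\|$ on $\mathcal V_\gamma$. For $m/4\le2^k\le4L$, let
$$\mathcal A^k=\{Ra'R:\ a'\in\mathcal V_\gamma,\ a'_\ell=0\text{ for }\ell\le2^k\}.$$
These spaces decrease from $R\mathcal V_\gamma R$ to $\{0\}$. Choose an orthonormal basis of each $\mathcal A^k\ominus\mathcal A^{k+1}$, and say that its elements have level $k$. Together they form a basis $A_j=Ra^jR$ of $R\mathcal V_\gamma R$. We take $\eta_j=4^{-k}$ at level $k$, and check the conditions of Lemma 3.3 for $B_x=RaR$.

First, $0\le B_x^2\le Ra^2R$, so $\|B_x^2\|\le\|a^2\|\lesssim m^{-2\kappa}$.

Second, applying (3.3) to all linear combinations of the $a^j$ of level $k$ gives
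$$\sum_{j\text{ of level }k}(a^j_\ell)^2\lesssim\ell^{-1-\gamma}1_{\ell>2^k}.$$
As $A_j^2\le R(a^j)^2R$, the sum of the $A_j^2$ of level $k$ has norm $O(2^{-\gamma k})$. Hence
$$\Big\|\sum_jw_jA_j^2\Big\|\lesssim\sum_{2^k\ge m/4}k2^{-\gamma k}\lesssim m^{-c}.$$

Third, the terms of $J_\gamma\tilde b$ with nodes $t>2^{k+1}$ give an element of $\mathcal A^{k+1}$, and the sum of the other terms has norm $O(2^k)$. So the sum of the $x_j^2$ of level $k$ is $O(4^k)$, and $\sum_j\eta_j^2x_j^2\lesssim m^{-2}$.

Lemma 3.3 now shows that, up to $O(m^{-c})$, we are in the experiment on $\mathcal V_\gamma$ with laws
$$N\big(a,\ 2(fI-E)^{-1}\big). \tag{4.5}$$

**Step 3: removal of the coupling.** Let $J$ be the restriction of $J_\sigma$ to $\mathcal V_\gamma$. By (3.3), an orthonormal basis of $\mathcal V_\sigma$, viewed as one vector-valued sequence, is of type $((1+\sigma)/2,\sigma)$. Lemma 3.2(ii), the first inequality in (4.1) and the boundedness of $J$ therefore give
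$$\|EJ\|\lesssim m^{-c}. \tag{4.6}$$
Next we write
$$a-Ja=(\tilde b-J_\sigma\tilde b)-(\tilde b-a)+J_\sigma(\tilde b-a).$$
Each term is of type $(\beta(1-\sigma),\sigma)$, by (4.3) and because $\gamma<\sigma$ and $\beta>1$. Lemma 3.2(ii) and the second inequality in (4.1) give
$$\|E(I-J)a\|\lesssim m^{-c}. \tag{4.7}$$

Put $E'=(I-J)^*E(I-J)$. Then $\|E'\|_{op}\lesssim m^{-c}$ and
$$E-E'=EJ+J^*E(I-J).$$
By (4.6) and (1.2), replacing $E$ by $E'$ in (4.5) costs $O(m^{-c})$. Multiplying the observation by the invertible operator $(fI-E')^{1/2}$ then produces the law $N((fI-E')^{1/2}a,2I)$. By the spectral theorem and (4.7),
$$\big\|(fI-E')^{1/2}a-\sqrt f\,a\big\|\le f^{-1/2}\|E'a\|\lesssim m^{-c}.$$
We have arrived at the experiment $N(\sqrt f\,a,2I)$ on $\mathcal V_\gamma$.

In $\mathcal G_f$, we subtract $g^o$ and replace the mean $b$ by $a$, using (4.4). The projection on $\mathcal V_\gamma$ is then sufficient, and after multiplication by $\sqrt f$ it has this same law. Thus, uniformly in $g^o$,
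$$\Delta\big(\mathcal E|_{\mathcal N(g^o)},\ \mathcal G_f|_{\mathcal N(g^o)}\big)\lesssim m^{-c}+\omega. \tag{4.8}$$

**Step 4: choice of the center.** We use the device of Butucea et al. (2024), who add noise to a pilot estimator until it is almost independent of the data. Start from either $\mathcal E$ or $\mathcal G_f$. For the nodes $t\in[m,L]$ of the $\tau$-mesh, let
$$W_t=\hat g_t+t^{-1/2-3\kappa}\xi_t,\qquad W'_t=\mu_t+t^{-1/2-3\kappa}\xi_t,$$
with new independent standard normal variables $\xi_t$. Condition on the data and apply Lemma 3.4. The joint laws of (data, $W$) and (data, $W'$) then differ in total variation by at most
$$\Big(\sum_tt^{1+6\kappa}\,\mathbb E_g\min\big(1,(\hat g_t-\mu_t)^2\big)\Big)^{1/2}\lesssim\Big(\sum_{\ell\ge m}\ell^{6\kappa-2\tau}\Big)^{1/2}\lesssim m^{-c}.$$
By (4.2) and the Gaussian tail bound, with probability $1-O(m^{-c})$ we have $|W'_t-g_t|\le t^{-1/2-2\kappa}$ at every node.

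The set $\Theta$ lies in a finite-dimensional affine space, so it contains a dense sequence. Let $g^o(W)$ be the first element of this sequence that is within $2t^{-1/2-2\kappa}$ of $W_t$ at every node, or the first element of the sequence if there is none.

On the event above, $g-g^o(W')$ is bounded by $3t^{-1/2-2\kappa}$ at the nodes. Between nodes it differs from its linear interpolant by $O(\ell^{-\beta'(1-\tau)})$, and beyond $L$ it vanishes. Hence $g\in\mathcal N(g^o(W'))$ when $m$ is large.

Now apply to the data the kernel from (4.8) with center $g^o(W)$. This procedure does not depend on $g$. Replacing $W$ by $W'$ changes the law of its output by $O(m^{-c})$. Since $W'$ is independent of the data, (4.8) applies conditionally on $W'$. The total error is $O(m^{-c}+\omega)$ in both directions, which proves Theorem 2.1. ∎

## 5 Proof of Theorem 2.2

We construct a hypercube of spectra on which one experiment has slightly more information than the other. We then separate the experiments by counting correctly guessed signs, in the manner of Brown and Zhang (1998). It suffices to treat $\beta>1/2$, because $\mathcal H(\beta,M)\supset\mathcal H(3/4,M)$ for $\beta\le1/2$, and $3/4<\beta_s$.

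**The perturbations.** Let $h=\lfloor L^{(2\beta-1)/(2\beta+1)}\rfloor$, and place $\lfloor L/(2h)\rfloor$ disjoint cells $(u_i,u_i+h)$ in $(L/2,L)$. Fix a nonzero $\psi_0\in C_c^\infty(0,1)$. For a constant $A$ chosen below, let
$$\psi_1(y)=\psi_0(y)\cos(Ay),\qquad\psi_2(y)=\psi_0(y)\sin(Ay).$$
Given one of these three profiles $\psi$ for cell $i$, let $e_i$ be the sequence $\psi((\ell-u_i)/h)$, normalized so that $\|e_i\|=1$. The normalizing factor is of order $(Lh)^{-1/2}\asymp(h/L)^\beta$. The $j$th derivative with respect to $\log(\ell+1)$ is therefore $O((h/L)^{\beta-j})$. It follows that, for a small constant $\rho>0$ depending on $A$,
$$g^z=\rho\sum_iz_ie_i\in\Theta_L \tag{5.1}$$
for every set of cells and all signs $z_i=\pm1$.

**The information lost at the boundary.** A finitely supported sequence $a$ has integral kernel $k_a(x\cdot y)=\sum_\ell n_\ell a_\ell P_\ell(x\cdot y)/4\pi$, where $P_\ell$ is the Legendre polynomial. Let $\mu_a$ be the image of the measure $k_a(x\cdot y)^2\,dx\,dy$ under the geodesic distance. Its total mass is $\|a\|^2$, and
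$$f\|a\|^2-\|PaP\|^2=\iint_{\Omega\times\Omega^c}k_a(x\cdot y)^2\,dx\,dy=\int v\,d\mu_a. \tag{5.2}$$
This is the description of a mask by pair counts used by Szapudi et al. (2001).

The Legendre recurrence gives $(1-\cos t)k_a(\cos t)=k_{Da}(\cos t)$, where
$$(Da)_\ell=a_\ell-\frac{\ell a_{\ell-1}+(\ell+1)a_{\ell+1}}{2\ell+1}.$$
Consequently,
$$\int t^2d\mu_a\asymp\langle a,Da\rangle=\sum_\ell(\ell+1)(a_{\ell+1}-a_\ell)^2,\qquad\int t^4d\mu_a\asymp\|Da\|^2 .$$
Since $h\to\infty$ and $h/L\to0$, Riemann sums show that, uniformly in $i$,
$$\langle e_i,De_i\rangle\sim\frac{\|\psi'\|_2^2}{2h^2\|\psi\|_2^2},\qquad\|De_i\|^2\sim\frac{\|\psi''\|_2^2}{4h^4\|\psi\|_2^2}.$$

Let $a=\sum_ix_ie_i$ with $|x|=1$. For large $L$ the supports of the $e_i$ are more than two steps apart, so there are no cross terms. If all profiles equal $\psi_0$, the bound $v(t)\lesssim t^s$ and Jensen's inequality give a constant $C_1$ such that
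$$f-\delta\le\|PaP\|^2\le f,\qquad\delta:=C_1h^{-s}. \tag{5.3}$$

Suppose instead that all profiles are $\psi_1$ or $\psi_2$. For $A$ large and $L\ge L_0(A)$,
$$\int t^2d\mu_a\asymp(A/h)^2,\qquad\int t^4d\mu_a\lesssim(A/h)^4,$$
with constants independent of $A$. By the second bound, the range $t>t_0$ contributes only $o(h^{-2})$ to the first integral. Hölder's inequality on $[0,t_0]$ gives
$$\int_0^{t_0}t^s\,d\mu_a\ge\Big(\int_0^{t_0}t^2d\mu_a\Big)^{(4-s)/2}\Big(\int t^4d\mu_a\Big)^{-(2-s)/2}\gtrsim(A/h)^s .$$
Together with $B_s$ and Jensen's inequality, this shows that (5.2) is of order $(A/h)^s$. We fix $A$ so large that
$$f/2\le\|PaP\|^2\le f-5\delta \tag{5.4}$$
for all large $L$.

**Choice of the hypercube.** Let $\nu$ be arbitrary. Call cell $i$ *rich* if
$$\sum_\ell\big(\nu_\ell-(f-3\delta)n_\ell\big)\,\psi_0\Big(\frac{\ell-u_i}h\Big)^2\ge0,$$
and *poor* otherwise. Keep the cells of the more frequent kind. Their number is $N\asymp L/h$.

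If these cells are rich, we use $\psi_1^2+\psi_2^2=\psi_0^2$ to choose in each of them a profile $\psi_1$ or $\psi_2$ with $\sum_\ell\nu_\ell e_i(\ell)^2\ge f-3\delta$. We scale $\nu$ down on the cell until equality holds, and round down to integers. If they are poor, we choose $\psi_0$, scale $\nu$ up until equality holds, and round up.

In both cases we obtain integers $\nu'_\ell$ with
$$\sum_\ell\nu'_\ell e_i(\ell)^2=f-3\delta+O(1/L)\in[f-4\delta,\ f-2\delta], \tag{5.5}$$
since $1/L=o(\delta)$. We restrict all experiments to the spectra (5.1) built from these cells and profiles.

In $\mathcal E_\Omega$ the covariance is $I+P(e^{g^z}-1)P$. By sufficiency, $\mathcal F_{\nu'}$ is a Gaussian experiment with diagonal covariance, in which $e^{g^z_\ell}$ occurs $\nu'_\ell$ times. In both, replacing $e^{g^z}-1$ by $g^z$ changes the covariance by
$$O\big((Lh)^{-1/2}N^{1/2}\big)=O(1/h)$$
in Hilbert–Schmidt norm. Let $\Gamma$ be the $N\times N$ Gram matrix of the resulting linear family. It is the matrix of the form $\|PaP\|^2$ in the first case, and of $\sum_\ell\nu'_\ell a_\ell^2$ in the second. By (5.3)–(5.5), $\Gamma\asymp I$.

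Orthonormalize the family. As in Step 2 of section 4, $\|B_x^2\|$ and $\|\sum_jA_j^2\|$ are bounded by a multiple of the norm of $\sum_ie_i^2$, taken with multiplicities $n_\ell$ or $\nu'_\ell$. This norm is $O(1/h)$. Lemma 3.3 with $\eta_j=1/L$ shows that each experiment is within $O(h^{-1}\log L)$ of its shift version $\{N(\rho z,2\Gamma^{-1})\}$, uniformly in $\nu$.

By (5.3)–(5.5), one of the two matrices satisfies $\Gamma\ge uI$ and the other $\Gamma\le(u-\delta)I$. In the rich case the better experiment is $\mathcal F_{\nu'}$ and $u=f-4\delta$. In the poor case it is $\mathcal E_\Omega$ and $u=f-\delta$.

**A decision problem.** Give $z$ the uniform prior, and put
$$p=\Phi\big(\rho\sqrt{u/2}\big),\qquad p'=\Phi\big(\rho\sqrt{(u-\delta)/2}\big),$$
where $\Phi$ is the standard normal distribution function. Then $p-p'\asymp\delta$. A guess of $z$ succeeds if at least $N(p+p')/2$ of its signs are correct.

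In the better shift experiment we can add noise to obtain independent coordinates of variance $2/u$. Their signs give a Binomial$(N,p)$ number of correct guesses.

The worse one is a randomization of the experiment with independent coordinates of variance $2/(u-\delta)$. There the $z_i$ are independent a posteriori, so the signs of the observations maximize the probability of success. They give a Binomial$(N,p')$ number of correct guesses.

By the Berry–Esseen theorem, the optimal success probabilities differ by at least $2\Phi(c\delta\sqrt N)-1-o(1)$. By (3.2), returning from $\nu'$ to $\nu$ can only widen this gap, in the rich case as well as in the poor case. Hence
$$\inf_\nu\Delta(\mathcal E_\Omega,\mathcal F_\nu)\ge2\Phi\big(c\delta\sqrt N\big)-1-o(1).$$
Finally,
$$\delta^2N\asymp Lh^{-1-2s}\asymp L^{4s(\beta_s-\beta)/(2\beta+1)} .$$
This tends to infinity if $\beta<\beta_s$ and is bounded away from zero if $\beta=\beta_s$, which proves Theorem 2.2. ∎

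## 6 Conclusion

We have found the exact Hölder regularity at which a masked Gaussian field on the sphere can be replaced by independent chi-squared multipoles. Above the threshold, the shape of the mask has no asymptotic effect on any decision problem with bounded loss. At and below the threshold, narrow spectral features lose measurably more information at the boundary than wide ones, and no sequence of degrees of freedom can account for both.

We have not identified an equivalent experiment for $\beta\le\beta_s$. Identity (5.2) suggests a Gaussian shift whose information is weighted by the pair counts $f-v(t)$. Spatially varying noise and polarization fields are also not covered by our results.

## A Proof of Lemma 3.1

The addition formula $\sum_j\phi_{\ell j}^2=n_\ell/4\pi$ shows that, for a bounded real function $\chi$,
$$\operatorname{tr}(\Pi_\ell\chi\Pi_\ell)=\frac{n_\ell}{4\pi}\int\chi,\qquad\|\chi\Pi_\ell\|^2=\frac{n_\ell}{4\pi}\|\chi\|_2^2. \tag{A.1}$$
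A product of harmonics of degrees $i$ and $\ell$ has components only in degrees $k$ with $|k-\ell|\le i$. Let $\theta_j(\chi)=\sum_{i\ge j}\|\Pi_i\chi\|_2^2$, and let $\nabla^2$ be the Laplace–Beltrami operator. For integers $j,p\ge1$ it follows that
$$\sum_{|k-\ell|\ge j}K_\chi(\ell,k)\le n_\ell\,\theta_j(\chi),\qquad\theta_j(\chi)\le j^{-4p}\|(\nabla^2)^p\chi\|_2^2, \tag{A.2}$$
the second bound being for smooth $\chi$.

**Cutoffs.** For $t\le1$, convolve the indicator of $\{x:\operatorname{dist}(x,\Omega^c)>t/2\}$ with a standard zonal mollifier of radius $t/4$. This gives $\chi_t\in C_c^\infty(\Omega)$, with values in $[0,1]$. It equals $1_\Omega$ outside the $t$-neighborhood of $\partial\Omega$, and $|(\nabla^2)^p\chi_t|\lesssim t^{-2p}$. By $A_s$,
$$\|\chi_t-1_\Omega\|_2^2\lesssim t^s,\qquad\|(\nabla^2)^p\chi_t\|_2^2\lesssim t^{s-4p}.$$
Taking $t=1/j$ shows that $\theta_j(1_\Omega)\lesssim j^{-s}$. Hence, for all $t$ and $j$,
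$$\theta_j(\chi_t)\lesssim\min\big(j^{-s}+t^s,\ (jt)^{-4p}\big). \tag{A.3}$$
The same construction for $\mathbb S\setminus\overline\Omega$ gives functions $\chi'_t$ that approximate $1-1_\Omega$ with the same bounds. Here we use that $\partial\Omega$ has area zero.

**Conjugation by the spectrum.** Fix $\ell\ge1$, and put
$$S=e^{g^o},\qquad t=\ell^{\epsilon-1},\qquad q=\ell^{1+\epsilon-s},\qquad\chi=\chi_t,\qquad\chi'=\chi'_t .$$
Note that $\ell t^s\le q$. Since $\beta>1$, we have $|g^o_k-g^o_\ell|\le M|\log((k+1)/(\ell+1))|$. So if $j\le|k-\ell|<2j$,
$$\big|(S_k/S_\ell)^{\pm1}-1\big|\lesssim\begin{cases}j/\ell,&j\le\ell/4,\\ j^M,&j>\ell/4.\end{cases} \tag{A.4}$$
Sum over $j=1,2,4,\dots$, using (A.2) and (A.3) with $4p\epsilon>M+1$. This gives
$$\sum_kK_\chi(\ell,k)\big|(S_k/S_\ell)^{\pm1}-1\big|\lesssim\sum_{j\le\ell/4}j(j^{-s}+t^s)+\ell\sum_{j>\ell/4}j^M(jt)^{-4p}\lesssim q, \tag{A.5}$$
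and the same bound for $\chi'$. Define
$$X=S^{1/2}\chi S^{-1/2}\Pi_\ell,\qquad X'=S^{-1/2}\chi'S^{1/2}\Pi_\ell .$$
We have $\Pi_kX=(S_k/S_\ell)^{1/2}\Pi_k\chi\Pi_\ell$, and $(\sqrt y-1)^2\le|y-1|$ for $y>0$. Thus (A.1) and (A.5) imply
$$\|X-P\Pi_\ell\|^2\lesssim q,\qquad\|X\|^2=fn_\ell+O(q),\qquad\operatorname{tr}(\Pi_\ell X)=fn_\ell+O(q). \tag{A.6}$$
The same holds for $X'$, with $I-P$ and $1-f$ in place of $P$ and $f$.

**The projection $R$.** The range of $X$ lies in $V$. The range of $X'$ is orthogonal to $V$, because $\chi'$ vanishes on $\Omega$. Therefore $RX=X$ and $RX'=0$. From
$$0\le\|R\Pi_\ell-X\|^2=\operatorname{tr}(\Pi_\ell R)-2\operatorname{tr}(\Pi_\ell X)+\|X\|^2$$
we get $\operatorname{tr}(\Pi_\ell R)\ge fn_\ell-Cq$. The same argument with $I-R$ and $X'$ gives $\operatorname{tr}(\Pi_\ell R)\le fn_\ell+Cq$. This proves the first bound in (3.4).

For the second, write
$$(R-P)\Pi_\ell=R(P\Pi_\ell-X)+R\big((I-P)\Pi_\ell-X'\big)+(X-P\Pi_\ell).$$
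By (A.6), $\|(R-P)\Pi_\ell\|^2\lesssim q$. A dyadic summation based on (A.2) and $\theta_j(1_\Omega)\lesssim j^{-s}$ gives
$$\sum_kK_P(\ell,k)\min(1,|\ell-k|/\lambda)\lesssim\ell\lambda^{-s}\log(2\lambda).$$
Since $K_R\le2K_P+2K_{R-P}$ and $\lambda\le\ell$, the second bound follows. ∎

## B Proof of Lemma 3.3

Write $B=B_x$ and $\Sigma=I+B$, and note that $\|B\|_{op}\le1/2$. Let $Z\sim N(0,\Sigma)$ and $\xi\sim N(0,I_n)$ be independent. Define
$$Q_j=\frac{Z^tA_jZ-\operatorname{tr}A_j}{\sqrt2},\qquad W_j=d_jQ_j+\eta_j\xi_j,\qquad d_j=(1-\eta_j^2)^{1/2}.$$
We show that $W$ is almost sufficient and almost Gaussian.

**Sufficiency.** Replace the law of $Z$ by $N(0,(I-B)^{-1})$, and give $\xi_j$ the mean $\eta_jx_j/(\sqrt2d_j)$. Since $(I-B)^{-1}-\Sigma=B^2(I-B)^{-1}$, inequality (1.2) shows that the joint law changes by $O(\delta)$.

In the modified family, the likelihood ratio with respect to $x=0$ is proportional to $\exp\{\sum_jx_jW_j/(\sqrt2d_j)\}$. So $W$ is sufficient there. It follows that observing $Z$ and observing $W$ are experiments at distance $O(\delta)$.

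**A Stein kernel.** We have $\mathbb EQ=x/\sqrt2$. Put $X=Q-\mathbb EQ$, write $Z=\Sigma^{1/2}U$ with $U$ standard normal, and let $\tilde A_j=\Sigma^{1/2}A_j\Sigma^{1/2}$. For smooth compactly supported $F$, Gaussian integration by parts gives
$$\mathbb E[X_iF(X)]=\sum_j\mathbb E[T_{ij}\,\partial_jF(X)],\qquad T_{ij}=U^t\tilde A_i\tilde A_jU. \tag{B.1}$$
Now $\operatorname{Var}T_{ij}\le2\|\tilde A_i\tilde A_j\|^2$, $w_j\ge1$ and $\tilde A_j^2\le\frac32\Sigma^{1/2}A_j^2\Sigma^{1/2}$. Hence
$$\sum_{i,j}w_j\operatorname{Var}T_{ij}\le2\operatorname{tr}\Big(\sum_i\tilde A_i^2\sum_jw_j\tilde A_j^2\Big)\lesssim\delta^2 .$$
Also $\mathbb ET_{ij}-1_{i=j}=\langle A_i,\Sigma A_j\Sigma-A_j\rangle$. By Bessel's inequality,
$$\sum_{i,j}w_j(\mathbb ET_{ij}-1_{i=j})^2\lesssim\sum_jw_j\|BA_j\|^2=\operatorname{tr}\Big(B^2\sum_jw_jA_j^2\Big)\le\delta^2 .$$
Together these bounds give
$$\sum_{i,j}w_j\,\mathbb E(T_{ij}-1_{i=j})^2\lesssim\delta^2. \tag{B.2}$$

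**Relative entropy.** For $u\ge0$ let
$$d_j(u)=e^{-u}d_j,\qquad\sigma_j(u)=(1-d_j(u)^2)^{1/2},\qquad X^u_j=d_j(u)X_j+\sigma_j(u)\xi_j .$$
The law of $X^u$ is the Ornstein–Uhlenbeck evolution of the law of $X^0=W-\mathbb EW$. Let $\varrho_u$ be the gradient of the logarithm of its density with respect to $N(0,I_n)$. De Bruijn's identity, as used in Ledoux et al. (2015), states that
$$KL\big(\mathcal L(X^0)\,\|\,N(0,I_n)\big)=\int_0^\infty\mathbb E|\varrho_u(X^u)|^2\,du .$$
Integration by parts in $\xi$, followed by (B.1), gives
$$\varrho_{u,i}(X^u)=\mathbb E\Big[d_i(u)X_i-\frac{d_i(u)^2}{\sigma_i(u)}\xi_i\ \Big|\ X^u\Big]=\mathbb E\Big[\sum_j\frac{d_i(u)d_j(u)}{\sigma_j(u)}(T_{ij}-1_{i=j})\xi_j\ \Big|\ X^u\Big].$$
Since $\xi$ is independent of $T$, Jensen's inequality yields
$$\mathbb E|\varrho_u(X^u)|^2\le\sum_{i,j}\frac{d_j(u)^2}{1-d_j(u)^2}\,\mathbb E(T_{ij}-1_{i=j})^2 .$$
The integral over $u$ of the coefficient is $\log(1/\eta_j)=w_j$. By (B.2) and Pinsker's inequality, the law of $W$ is within $O(\delta)$ of $N(\mathbb EW,I_n)$. Finally, $|\mathbb EW-x/\sqrt2|^2\le\sum_j\eta_j^4x_j^2\le\delta^2$, and the lemma follows. ∎

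## C Proof of Lemma 3.4

Let $I=\{\ell:|\ell-t|\le t^\tau\}$. This window is symmetric about $t$, so linear terms cancel in averages over it. The average of $g_\ell$ is therefore $g_t+O(t^{-\beta'(1-\tau)})$, and the average of $S_\ell$ is $S_t(1+O(t^{-\beta'(1-\tau)}))$. In $\mathcal G_f$ we take for $\hat g_t$ the average of the $Z_\ell$, and for $\mu_t$ its mean.

In the other experiments we construct a statistic $T>0$ with
$$\mathbb ET=S_t\big(1+O(t^{-\beta'(1-\tau)})\big),\qquad\operatorname{Var}T\lesssim S_t^2\,t^{-1-\tau}. \tag{C.1}$$
Since $\min(1,\log^2y)\le4(y-1)^2$, we can then take $\hat g_t=\log T$ and $\mu_t=\log\mathbb ET$.

In $\mathcal F^\pm$, divide each observation by its degrees of freedom and average over $I$. This statistic satisfies (C.1).

In $\mathcal E_\Omega$, fix $\chi\in C_c^\infty(\Omega)$ with $\|\chi\|_2^2=4\pi$, and let
$$T=\frac1{|I|}\sum_{\ell\in I}\frac1{n_\ell}\sum_jY(\chi\phi_{\ell j})^2 .$$
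Put $X_\ell=S^{1/2}\chi S^{-1/2}\Pi_\ell$, where now $S=e^g$. As $\chi$ is fixed, $\theta_j(\chi)\lesssim j^{-4p}$ for every $p$. Summing over dyadic $j$ and using (A.2) and (A.4), we find for large $p$ that
$$\|X_\ell-\chi\Pi_\ell\|^2\lesssim\ell\sum_{j\le\ell/4}j^{-4p}(j/\ell)^2+\ell\sum_{j>\ell/4}j^{M-4p}\lesssim\ell^{-1}. \tag{C.2}$$
By (A.1) and (C.2), the $\ell$th term in the average $T$ has mean
$$S_\ell\|X_\ell\|^2/n_\ell=S_\ell(1+O(1/\ell)).$$
Because $\beta'(1-\tau)<1$, this gives the first part of (C.1).

By (C.2), the operator $X_I=\sum_{\ell\in I}X_\ell$ differs from $\chi\sum_{\ell\in I}\Pi_\ell$ by $O(1)$ in Hilbert–Schmidt norm. Hence $\|X_I\|_{op}\lesssim1$. The statistic $T$ is a quadratic form in standard white noise, with matrix $X_IdX_I^*$, where $d_\ell=1_{\ell\in I}S_\ell/(n_\ell|I|)$. Therefore
$$\operatorname{Var}T=2\|X_IdX_I^*\|^2\lesssim\|d\|^2\lesssim S_t^2\,t^{-1-\tau},$$
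which is the second part of (C.1). ∎
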